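\documentclass{lmcs}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\I}{\kw{I}}
\newcommand{\iobj}{\kw{i}}
\newcommand{\Cof}{\kw{Cof}}
\newcommand{\Dec}{\Omega_{\mathrm{dec}}}
\newcommand{\Nat}{\kw{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zt}{\mathbb{Z}/2}
\newcommand{\id}{\mathit{id}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\defeq}{\triangleq}
\newcommand{\ext}{\kw{ext}}
\newcommand{\tr}[1]{\lVert#1\rVert}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ACp}{\mathrm{AC}_{\mathrm{pair}}}
\newcommand{\ACb}{\mathrm{AC}_{\mathrm{bin}}}
\newcommand{\DC}{\mathrm{DC}}

\title{Choice and Compactness in Cubical Models of Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Univalent type theory interprets existence by propositional truncation, so that choice principles are no longer theorems. We determine which sets satisfy the axiom of choice when regarded as types in the cubical model of Cohen, Coquand, Huber and M\"ortberg. They are exactly the compact ones: those for which one can decide whether a decidable property holds everywhere. Hence countable and dependent choice hold in the model if and only if the meta-theory satisfies the weak limited principle of omniscience. In particular they hold over ZF, and choice for the one-point compactification of $\N$ holds constructively. Compactness is necessary in every Orton--Pitts model of presheaves on a category with finite products that has a representable interval and decidable cofibrations. The proofs rest on a description of truncation by sections that are natural on the strata of a well-founded stratification.
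\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

In Martin-L\"of type theory a proof of ``for all $x$ there exists $y$'' is already a choice function. In univalent foundations~\cite{HoTT} existence is a truncated $\Sigma$-type and choice becomes an axiom. Its countable and dependent forms are used throughout Bishop-style mathematics, so one wants to know whether the constructive semantics of univalence justifies them. The standard such semantics is the model of Cohen~\emph{et al}~\cite{CCHM}, which we call the \emph{CCHM model}. Orton and Pitts~\cite{OP} isolated nine axioms that suffice for most of its construction and obtained from them a whole class of presheaf models. In these models a point of the truncation $\tr{A}$ yields a point of $A$, which suggests that countable choice should hold as it does for setoids. However, Swan~\cite{SwanTalk} announced that it fails if the meta-theory satisfies Brouwer's continuity principle. As far as we know, it has not been determined when choice does hold in the CCHM model, even for a classical meta-theory.

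In this paper we answer that question for every set $X$, regarded as a constant presheaf $\Delta X$. Call $X$ \emph{compact} if for each $\alpha:X\to\{0,1\}$ it is decidable whether $\alpha$ is everywhere $0$. We prove that
\begin{quote}
\emph{$\Delta X$ satisfies the axiom of choice in the CCHM model if and only if $X$ is compact.}
\end{quote}
Compactness of $\N$ is the weak limited principle of omniscience, WLPO. We show that it is equivalent to the validity in the model of dependent choice, of countable choice and of several much weaker principles (Theorem~\ref{thm:main}). Thus choice in the meta-theory is neither needed nor enough. The model built in ZF satisfies dependent choice, and choice in all finite types. Moreover, there are infinite sets that are provably compact~\cite{Esc13}, so the model constructively satisfies instances of choice that univalent type theory does not prove.

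The reason is as follows. A proof of $\tr{A}$ over a cubical set $\Gamma$ amounts to choosing an element of $A$ over each cube of $\Gamma$, in a way that commutes with restriction except on a specified collection of faces (Section~\ref{sec:trunc}). To combine an $X$-indexed family of such proofs, one has to form the union of $X$ collections of exceptional faces. This is possible when $X$ is compact (Section~\ref{sec:suff}). Conversely, membership in a collection of faces is decidable, and a proof of choice lets us convert this into a decision procedure for $X$ (Section~\ref{sec:nec}).

The converse applies whatever the category of cubes. It rests on the decidability of cofibrations, which is the condition that Orton and Pitts use to verify their strictness axiom. So no variation of the cubes within that scheme validates countable choice constructively. The positive direction needs a finiteness hypothesis. In Section~\ref{sec:sat} we verify it for the CCHM model, for Boolean cubes and for the cartesian and equivariant cartesian models. We also show that it cannot be dropped: for presheaves on topological cubes, countable choice fails even in ZFC. Section~\ref{sec:rel} discusses related work and the cases that we have not settled.

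\paragraph*{\textbf{Meta-theory}} Except in Section~\ref{sec:top}, we work informally in an intuitionistic set theory with universes, without any choice axiom other than unique choice. The arguments can also be read in extensional type theory with W-types, finite colimits and universes, and hence in categories of assemblies~\cite{Uemura,SU}.

\section{Presheaf Models}
\label{sec:pre}

By a \emph{presheaf model} we mean a small category $\C$ with finite products, an object $\iobj\in\C$ carrying a connection algebra with end-points $0,1:1\to\iobj$, and a subpresheaf $\Cof$ of the presheaf $\Dec$ of decidable sieves, such that $\I\defeq\y\,\iobj$ and $\Cof$ satisfy the axioms of~\cite[Figure~1]{OP}. Three consequences of the axioms are used directly:
\begin{itemize}
\item $0\neq1$ in $\I(c)$ for every $c\in\C$;
\item for $r\in\I(c)$ the sieves $(r=0)$ and $(r=1)$ belong to $\Cof(c)$, so that these two equations are decidable;
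\item $\Cof(c)$ contains the empty sieve and is closed under binary unions.
\end{itemize}

A family $A$ over a presheaf $\Gamma$ consists of sets $A(c,\gamma)$ for $\gamma\in\Gamma(c)$, with restriction maps. We write $\Gamma.A$ for its total presheaf and $x\cdot f$ for the restriction of an element $x$ along $f$. For a sieve $\varphi$ we have $\varphi\cdot f=\{g\mid fg\in\varphi\}$. A sieve is \emph{proper} if it does not contain the identity. A proper sieve contains no split epimorphism.

The types of the model are the \emph{fibrations}~\cite[Definition~5.7]{OP}. In the internal language, these are families $A$ with a composition operation. It takes an end-point $e$, a path $p:\I\to\Gamma$, a proposition $\varphi:\Cof$, a partial path over $p$ defined on $\varphi$, and an extension of that partial path at $e$; it returns an extension at the other end-point $\overline{e}$. The case $\varphi=\bot$ gives \emph{transport} $A(p\,e)\to A(p\,\overline{e})$. Fibrations include $\Nat=\Delta\N$ and are closed under $\Sigma$, $\Pi$, $+$ and path types $a\sim b$, all computed as in presheaves~\cite[Theorems~5.11--5.15]{OP}. Small fibrations are classified by univalent universes~\cite{CCHM,LOPS}.

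For a set $X$, the presheaf $\Gamma\times\Delta X$ is a sum of copies of $\Gamma$. Hence for a family $A$ over it
\begin{equation}
\label{eq:pi}
(\Pi_{\Delta X}A)(c,\gamma)\;\cong\;\textstyle\prod_{x\in X}A(c,(\gamma,x))
\end{equation}
with restriction acting on each component. Since also $(\I\to\Delta X)\cong\Delta X$, every closed type built from $\Nat$ using $\Sigma$, $\Pi$, $+$ and path types is the constant presheaf on the corresponding set.

\begin{lem}[\textbf{Coverings are fibrations}]
\label{lem:cov}
Call a family $D$ over $\Gamma$ a \emph{covering} if all its restriction maps are bijections. Every covering, in particular every $\Delta X$, has a fibration structure.
\end{lem}
\proof
At stage $c$ we are given $e$, $p\in\Gamma(c\times\iobj)$, $\varphi\in\Cof(c)$, an element $a$ over $p\cdot\langle\id,e\rangle$, and for each $g\in\varphi$ an element $u_g$ over $p\cdot(g\times\id)$ with $u_g\cdot\langle\id,e\rangle=a\cdot g$. Let $\tilde a$ be the unique element over $p$ with $\tilde a\cdot\langle\id,e\rangle=a$. Then $\tilde a\cdot(g\times\id)=u_g$, because both sides restrict to $a\cdot g$. So $\tilde a\cdot\langle\id,\overline{e}\rangle$ is a composite. It is natural in $c$ by uniqueness of $\tilde a$.
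\qed

A fibration $P$ is an \emph{h-proposition} if it has a term of type $(x:\Gamma)(a\;b:P\,x)\to a\sim b$. The following characterisation is from~\cite[Section~8.3]{CCH}.

\begin{lem}[\textbf{Extension for h-propositions}]
\label{lem:ext}
A fibration $P$ is an h-proposition if and only if there is an internal operation sending $x:\Gamma$, $\varphi:\Cof$, $u:[\varphi]\to P\,x$ and $w:P\,x$ to an element $\ext(\varphi,u,w):P\,x$ that extends $u$. (No agreement between $w$ and $u$ is assumed.)
\end{lem}
\proof
If $P$ is an h-proposition, then on $\varphi$ there is a path from $w$ to $u$. Compose from $w$ along this partial path, over the constant path at $x$. Conversely, given $a,b:P\,x$ and $i:\I$, let $u$ be the partial element equal to $a$ on $i=0$ and to $b$ on $i=1$. Then $i\mapsto\ext(i=0\vee i=1,u,a)$ is a path from $a$ to $b$.
\qed

At stage $c$, the argument $u$ is a family $(u_g)_{g\in\varphi}$ with $u_g\cdot h=u_{gh}$, and we have
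\begin{equation}
\label{eq:ext}
\begin{aligned}
\ext(\varphi,u,w)\cdot f&=u_f &&\text{if $f\in\varphi$,}\\
\ext(\varphi,u,w)\cdot f&=\ext(\varphi\cdot f,\,(u_{fg})_{g\in\varphi\cdot f},\,w\cdot f) &&\text{for all $f$.}
\end{aligned}
\end{equation}

\section{The Principles}
\label{sec:prin}

The choice principles that we consider are collected in Figure~\ref{fig:prin}. A principle \emph{holds} in a model if the displayed type has a section for every context $\Gamma$ and all fibrations $A$, $P$, $Q$, $R$ of the indicated shape in that context. For small fibrations this says that the closed type obtained by quantifying over the universe is inhabited. Our counterexamples use only small fibrations. Any two propositional truncations of a type are logically equivalent, so it does not matter which construction of $\tr{\_}$ is used.

\begin{figure}
\centering
Choice for a closed type $X$, where $A$ is any family of types:
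\[
\AC(X):\quad ((x:X)\to\tr{A\,x})\to\tr{(x:X)\to A\,x}
\]
Choice from pairs:
\[
\ACp(X):\quad ((x:X)\to\tr{\kw{2}\simeq A\,x})\to\tr{(x:X)\to A\,x}
\]
Binary choice, where $P$ and $Q$ are families of h-propositions:
\[
\ACb(X):\quad ((x:X)\to\tr{P\,x+Q\,x})\to\tr{(x:X)\to P\,x+Q\,x}
\]
Dependent choice, where $A$ is any type and $R$ any family over $A\times A$:
\[
\DC:\quad
\begin{array}[t]{@{}l}
((a:A)\to\tr{(b:A)\times R\,a\,b})\to(a:A)\to{}\\
\tr{(s:\Nat\to A)\times(s\,0\sim a)\times((n:\Nat)\to R\,(s\,n)\,(s(n+1)))}
\end{array}
\]
\caption{The choice principles}
\label{fig:prin}
\end{figure}

Both $\ACp(X)$ and $\ACb(X)$ follow from $\AC(X)$. Also $\DC$ implies $\AC(\Nat)$: apply it to the type $(n:\Nat)\times A\,n$, relating $(n,a)$ to $(m,b)$ when $m=n+1$. We compare these principles with a property of sets in the meta-theory.

\begin{defi}[\textbf{Compact sets}]
A set $X$ is \emph{compact} if for every $\alpha:X\to\{0,1\}$
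\[
(\forall x.\;\alpha\,x=0)\;\vee\;\neg(\forall x.\;\alpha\,x=0).
\]
\end{defi}

This is the notion that Escard\'o calls exhaustibility~\cite{Esc08}. Compactness of $\N$ is WLPO. Compactness of all sets is the weak law of excluded middle $\neg p\vee\neg\neg p$, which we abbreviate to WLEM. (For one direction consider subsingletons; for the other, note that $\forall x.\;\alpha\,x=0$ is $\neg\neg$-stable.)

The following hypothesis on a model is used in Section~\ref{sec:suff}. It is not needed in Sections~\ref{sec:trunc} and~\ref{sec:nec}.

\begin{defi}[\textbf{Finitary models}]
\label{def:fin}
A presheaf model is \emph{finitary} if
\begin{itemize}
\item[(F1)] each $\Cof(c)$ is in bijection with some $\{1,\ldots,m\}$; and
\item[(F2)] there is a function $\dim$ from the objects of $\C$ to $\N$ such that every member of a proper sieve in $\Cof(c)$ factors through an object $d$ with $\dim d<\dim c$.
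\end{itemize}
\end{defi}

\section{Propositional Truncation}
\label{sec:trunc}

Truncations are usually constructed as higher inductive types~\cite{CHM}, whose elements are trees of constructors. Here we give another construction, valid in any presheaf model, that keeps only the information in such a tree that matters for us.

\subsection{Stratified sections}

\begin{defi}[\textbf{Stratified sections}]
\label{def:strat}
Let $A$ be a family over $\Gamma$. A \emph{stratified section} $(\kappa,\ell)$ of $A$ assigns to each $c\in\C$ and $\gamma\in\Gamma(c)$ a sieve $\kappa(\gamma)\in\Cof(c)$ of \emph{exceptions} and a \emph{witness} $\ell(\gamma)\in A(c,\gamma)$, such that
\begin{itemize}
\item[(S1)] $\kappa(\gamma)$ is proper;
\item[(S2)] if $f\notin\kappa(\gamma)$, then $\kappa(\gamma\cdot f)=\kappa(\gamma)\cdot f$ and $\ell(\gamma\cdot f)=\ell(\gamma)\cdot f$;
\item[(S3)] every $\gamma$ is \emph{accessible}, where inductively $\gamma$ is accessible if $\gamma\cdot f$ is accessible for all $f\in\kappa(\gamma)$.
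\end{itemize}
\end{defi}

An ordinary section is a stratified section with no exceptions. Given $\sigma:\Theta\to\Gamma$, a pair $(\kappa,\ell)$ satisfying (S1) and (S2) re-indexes to such a pair $(\kappa\circ\sigma,\ell\circ\sigma)$ for $A\circ\sigma$. By induction on accessibility in each direction,
\begin{equation}
\label{eq:acc}
\text{$\theta$ is accessible for $\kappa\circ\sigma$}\iff\text{$\sigma\,\theta$ is accessible for $\kappa$.}
\end{equation}
In particular, stratified sections can be re-indexed.

\begin{exa}[\textbf{The double cover of the circle}]
\label{exa:circle}
Let $S$ be $\I$ with its end-points identified:
\[
S(c)\defeq\{*\}+\{r\in\I(c)\mid r\neq0\wedge r\neq1\}.
\]
Write $[\_]:\I\to S$ for the quotient map. Put $\varepsilon(s,f)\defeq1\in\Zt$ if $s$ is some $r\neq*$ with $rf=1$, and $\varepsilon(s,f)\defeq0$ otherwise. Then $\varepsilon(s,\id)=0$ and $\varepsilon(s,fg)=\varepsilon(s,f)+\varepsilon(s\cdot f,g)$, as one sees by separating the cases $s=*$, $rf=0$, $rf=1$ and $[rf]\neq*$. So there is a covering $D$ of $S$ with
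\[
D(c,s)\defeq\Zt\qquad\qquad b\cdot f\defeq b+\varepsilon(s,f).
\]
It has a stratified section given by $\ell(s)\defeq0$, $\kappa(*)\defeq\emptyset$ and $\kappa(r)\defeq(r=0)\cup(r=1)$. Indeed $\varepsilon(s,f)=0$ when $f\notin\kappa(s)$, and every exceptional restriction is $*$, which has no exceptions.
\end{exa}

\begin{lem}[\textbf{Removing exceptions}]
\label{lem:remove}
If an h-proposition $P$ over $\Gamma$ has a stratified section $(\kappa,\ell)$, then it has a section.
\end{lem}
\proof
Take $\ext$ from Lemma~\ref{lem:ext}. Call $p\in P(c,\gamma)$ a \emph{solution at $\gamma$} if for every $f:d\to c$
\begin{equation}
\label{eq:sol}
p\cdot f=\ext\bigl(\kappa(\gamma\cdot f),\;(p\cdot fg)_{g\in\kappa(\gamma\cdot f)},\;\ell(\gamma\cdot f)\bigr).
\end{equation}
If $p$ is a solution at $\gamma$, then $p\cdot f$ is a solution at $\gamma\cdot f$. So it suffices to show that there is exactly one solution at each $\gamma$, for then the solutions form a section. We use induction on accessibility.

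For $g\in\kappa(\gamma)$ let $u_g$ be the unique solution at $\gamma\cdot g$. Since $\kappa(\gamma)$ is a sieve, uniqueness gives $u_g\cdot h=u_{gh}$. Hence we can define
\[
p\defeq\ext(\kappa(\gamma),u,\ell(\gamma)).
\]
Any solution at $\gamma$ restricts to $u_g$ along each $g\in\kappa(\gamma)$, and so equals $p$ by the case $f=\id$ of~\eqref{eq:sol}. It remains to see that $p$ satisfies~\eqref{eq:sol}. If $f\in\kappa(\gamma)$, this holds because $p\cdot f=u_f$ is a solution at $\gamma\cdot f$. If $f\notin\kappa(\gamma)$, then by~\eqref{eq:ext}
\[
p\cdot f=\ext\bigl(\kappa(\gamma)\cdot f,\;(p\cdot fg)_{g\in\kappa(\gamma)\cdot f},\;\ell(\gamma)\cdot f\bigr),
\]
and this is~\eqref{eq:sol} by (S2). The two cases are exhaustive because $\kappa(\gamma)$ is decidable.
\qed

\subsection{The family of stratified sections}

\begin{defi}
For a family $A$ over $\Gamma$, let $\tr{A}(c,\gamma)$ be the set of stratified sections of $A\circ\gamma$, where $\gamma$ is regarded as a morphism $\y c\to\Gamma$. Restriction along $f$ is re-indexing along $\y f$. For $t\in\tr{A}(c,\gamma)$ we write $\kappa(t)$ and $\ell(t)$ for the values of $t$ at $\id_c$.
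\end{defi}

Note that $\tr{A}$ is small when $A$ is, and that $\tr{A\circ\sigma}=\tr{A}\circ\sigma$. The values of $t$ at $f$ are $\kappa(t\cdot f)$ and $\ell(t\cdot f)$. So $\kappa(t)$ is proper and
\begin{equation}
\label{eq:gen}
f\notin\kappa(t)\;\Longrightarrow\;\kappa(t\cdot f)=\kappa(t)\cdot f\;\wedge\;\ell(t\cdot f)=\ell(t)\cdot f.
\end{equation}

\begin{lem}
\label{lem:class}
Sections of $\tr{A}$ are in bijection with stratified sections of $A$, naturally in~$\Gamma$.
\end{lem}
\proof
A stratified section gives a section of $\tr{A}$ by re-indexing along each $\gamma:\y c\to\Gamma$. A section $\tau$ gives the pair $\gamma\mapsto(\kappa(\tau\,\gamma),\ell(\tau\,\gamma))$, which satisfies (S1) and (S2) by~\eqref{eq:gen}. The re-indexing of this pair along $\gamma$ is $\tau\,\gamma$, so (S3) follows from~\eqref{eq:acc}. The two constructions are mutually inverse.
\qed

Thus to give a map $B\to\tr{A}$ over $\Gamma$ is to give a stratified section of $A$ over $\Gamma.B$.

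\begin{thm}[\textbf{Truncation by stratified sections}]
\label{thm:trunc}
If $A$ is a fibration, then $\tr{A}$ is its propositional truncation. That is, $\tr{A}$ is a fibration and an h-proposition, there is a map $\eta:A\to\tr{A}$, and each map from $A$ to an h-proposition $P$ yields a map $\tr{A}\to P$. These data are stable under re-indexing.
\end{thm}
\proof
The generic section of $A$ over $\Gamma.A$, with no exceptions, gives $\eta$. A map $h:A\to B$ induces $\tr{h}:\tr{A}\to\tr{B}$, by applying $h$ to witnesses.

Next we construct an operation $\ext$ for $\tr{A}$. Let $\Theta$ be the presheaf of its possible arguments. By Lemma~\ref{lem:class} we have a morphism $\varphi:\Theta\to\Cof$, a stratified section $(\kappa',\ell')$ over the subpresheaf $\Theta'\defeq\{\theta\mid\id\in\varphi(\theta)\}$, and a stratified section $(\kappa,\ell)$ over $\Theta$. We must extend $(\kappa',\ell')$ to $\Theta$. Since membership in $\Theta'$ is decidable, we can define
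\[
(\kappa''(\theta),\ell''(\theta))\defeq
\begin{cases}
(\kappa'(\theta),\,\ell'(\theta))&\text{if $\theta\in\Theta'$}\\
(\varphi(\theta)\cup\kappa(\theta),\,\ell(\theta))&\text{if $\theta\notin\Theta'$.}
\end{cases}
\]
Conditions (S1)--(S3) are inherited on $\Theta'$. Suppose $\theta\notin\Theta'$. Then $\kappa''(\theta)$ is a union of two proper sieves and so is proper. If $f\notin\kappa''(\theta)$, then $\theta\cdot f\notin\Theta'$, and (S2) follows from naturality of $\varphi$ and (S2) for $(\kappa,\ell)$. Condition (S3) follows by induction on accessibility for $\kappa$, because for $f\in\kappa''(\theta)$ either $\theta\cdot f\in\Theta'$ or $f\in\kappa(\theta)$.

Now we argue internally. Suppose given $e$, $p:\I\to\Gamma$, a partial path $u$ in $\tr{A}$ over $p$ defined on $\varphi$, and $t:\tr{A}(p\,e)$. Let $h:A(p\,e)\to A(p\,\overline{e})$ be transport in $A$. Then
\[
\ext(\varphi,\;\lambda v\to u\,v\,\overline{e},\;\tr{h}\,t):\tr{A}(p\,\overline{e})
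\]
extends $u$ at $\overline{e}$. So $\tr{A}$ is a fibration, and it is an h-proposition by Lemma~\ref{lem:ext}.

Finally, given $h:A\to P$, the map $\tr{h}$ is a stratified section of $P$ over $\Gamma.\tr{A}$. Lemma~\ref{lem:remove} turns it into a map $\tr{A}\to P$. All the constructions commute with re-indexing, the last one by uniqueness of solutions.
\qed

In particular, a closed term of type $\tr{A}$ yields a closed term of type $A$, namely its witness at the terminal object of $\C$.

\section{From Compactness to Choice}
\label{sec:suff}

Throughout this section the model is finitary. The two parts of Definition~\ref{def:fin} are used in the next two lemmas.

\begin{lem}[\textbf{Accessibility is automatic}]
\label{lem:auto}
Any pair $(\kappa,\ell)$ satisfying \textup{(S1)} and \textup{(S2)} is a stratified section.
\end{lem}
\proof
First note that every restriction $\gamma\cdot f$ of an accessible $\gamma$ is accessible. This is immediate if $f\in\kappa(\gamma)$. Otherwise each $g\in\kappa(\gamma\cdot f)$ satisfies $fg\in\kappa(\gamma)$ by (S2), so that $(\gamma\cdot f)\cdot g$ is accessible.

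We now show that each $\gamma\in\Gamma(c)$ is accessible, by induction on $\dim c$. By (S1) and (F2), any $f\in\kappa(\gamma)$ has the form $\delta f'$ with $\delta:d\to c$ and $\dim d<\dim c$. Then $\gamma\cdot\delta$ is accessible by induction, and hence so is its restriction $\gamma\cdot f$.
\qed

\begin{lem}[\textbf{Compact joins}]
\label{lem:join}
Let $X$ be compact and $\varphi_x\in\Cof(c)$ for $x\in X$. There is a unique $\bigvee_x\varphi_x\in\Cof(c)$ such that for all $f$ with codomain $c$
\begin{equation}
\label{eq:join}
f\notin\textstyle\bigvee_x\varphi_x\iff\forall x.\;f\notin\varphi_x.
\end{equation}
It is proper if every $\varphi_x$ is, and $(\bigvee_x\varphi_x)\cdot f=\bigvee_x(\varphi_x\cdot f)$.
\end{lem}
\proof
By (F1), equality in $\Cof(c)$ is decidable. So by compactness
\[
F\defeq\{\psi\in\Cof(c)\mid\neg\forall x.\;\varphi_x\neq\psi\}
\]
is a decidable subset of a finite set, and its union belongs to $\Cof(c)$. Let $\bigvee_x\varphi_x$ be this union. Each $\varphi_x$ is in $F$, which gives~\eqref{eq:join} from left to right. Conversely, suppose $f$ is in no $\varphi_x$. If $f\in\psi$, then $\varphi_x\neq\psi$ for all $x$, so $\psi\notin F$. Hence $f$ is not in the union. A decidable sieve is determined by its complement, so the remaining assertions follow from~\eqref{eq:join}.
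\qed

\begin{thm}[\textbf{Choice for compact sets}]
\label{thm:ac}
In a finitary model, $\AC(\Delta X)$ holds for every compact set $X$.
\end{thm}
\proof
Let $A$ be a fibration over $\Gamma\times\Delta X$ and put $\Theta\defeq\Gamma.\Pi_{\Delta X}\tr{A}$. We need a stratified section of $\Pi_{\Delta X}A$ over $\Theta$. By~\eqref{eq:pi}, an element $\theta\in\Theta(c)$ consists of $\gamma\in\Gamma(c)$ and elements $t_x\in\tr{A}(c,(\gamma,x))$ for $x\in X$. Define
\[
\kappa(\theta)\defeq\textstyle\bigvee_x\kappa(t_x)\qquad\qquad\ell(\theta)\defeq(\ell(t_x))_{x\in X}.
\]
Lemma~\ref{lem:join} gives (S1). If $f\notin\kappa(\theta)$, then $f\notin\kappa(t_x)$ for all $x$. So by~\eqref{eq:gen} we have $\ell(\theta\cdot f)=\ell(\theta)\cdot f$ and
\[
\kappa(\theta\cdot f)=\textstyle\bigvee_x(\kappa(t_x)\cdot f)=\kappa(\theta)\cdot f.
\]
This is (S2), and Lemma~\ref{lem:auto} gives (S3).
\qed

No choice is made in this proof, because the witnesses $\ell(t_x)$ are part of the data. For the same reason the construction can be iterated.

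\begin{thm}[\textbf{Dependent choice}]
\label{thm:dc}
Assuming \textup{WLPO}, the principle $\DC$ holds in every finitary model.
\end{thm}
\proof
Let $\Theta$ be the context consisting of $\Gamma$ and the two hypotheses of $\DC$. An element $\theta\in\Theta(c)$ is a triple $(\gamma,t,a)$. Here $a\in A(c,\gamma)$, and $t$ can be evaluated at any $a'\in A(c,\gamma)$ to give an element $t(a')$ of $\tr{(b:A)\times R\,a'\,b}$ at stage $c$. Evaluation is natural: $t(a')\cdot f=(t\cdot f)(a'\cdot f)$. Define by recursion
\[
a_0(\theta)\defeq a\qquad t_n(\theta)\defeq t(a_n(\theta))\qquad(a_{n+1}(\theta),r_n(\theta))\defeq\ell(t_n(\theta)).
\]
By~\eqref{eq:pi}, the sequence $(a_n(\theta))_n$, the constant path at $a$ and the sequence $(r_n(\theta))_n$ form an element $\ell(\theta)$ of the type that is truncated in the conclusion of $\DC$. Since $\N$ is compact, we can put $\kappa(\theta)\defeq\bigvee_n\kappa(t_n(\theta))$, which is proper.

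Suppose $f\notin\kappa(\theta)$. We have $a_0(\theta\cdot f)=a_0(\theta)\cdot f$. If $a_n(\theta\cdot f)=a_n(\theta)\cdot f$, then $t_n(\theta\cdot f)=t_n(\theta)\cdot f$. As $f\notin\kappa(t_n(\theta))$, it follows from~\eqref{eq:gen} that $a_{n+1}$, $r_n$ and $\kappa(t_n)$ also commute with restriction along $f$ at $\theta$. By induction this holds for all $n$, which gives (S2). Lemma~\ref{lem:auto} gives (S3).
\qed

\section{From Choice to Compactness}
\label{sec:nec}

We return to an arbitrary presheaf model. Given $\alpha:X\to\{0,1\}$, we shall construct a loop that is constant when $\alpha$ vanishes, and test whether its end-points are exceptions.

\begin{lem}[\textbf{Constant paths}]
\label{lem:const}
Let $(\kappa,\ell)$ be a stratified section over $\Gamma$, let $o\in\Gamma(1)$ and let $!:\iobj\to1$ be the unique morphism. Then neither end-point $0,1:1\to\iobj$ belongs to $\kappa(o\cdot{!})$.
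\end{lem}
\proof
The morphism $!$ is a split epimorphism, so it is not in $\kappa(o)$. Hence $\kappa(o\cdot{!})=\kappa(o)\cdot{!}$. An end-point $e$ belongs to this sieve only if ${!}\,e=\id$ belongs to $\kappa(o)$, contrary to (S1).
\qed

\begin{thm}[\textbf{Choice from pairs implies compactness}]
\label{thm:pair}
Let $Y$ be a fibrant object of a presheaf model such that $\ACp(Y)$ holds. Then it is decidable for each morphism $\alpha:Y\to\Delta\{0,1\}$ whether $\alpha$ is constantly $0$. In particular, $\ACp(\Delta X)$ implies that $X$ is compact.
\end{thm}
\proof
Let $D$ be the covering of $S$ in Example~\ref{exa:circle}. Its restriction maps are translations, so each element $b$ of $D$ determines, naturally in $b$, an isomorphism $j\mapsto b+j$ from $\kw{2}$ to its fibre. Since $\tr{D}$ has a section, so does $\tr{\kw{2}\simeq D}$.

Put $\Gamma\defeq Y\to S$ and let $o\in\Gamma(1)$ be the function with constant value $*$. The fibration $(\gamma,y)\mapsto D(\gamma\,y)$ satisfies the hypothesis of $\ACp(Y)$ in context $\Gamma$. Therefore $(y:Y)\to D(\gamma\,y)$ has a stratified section $(\kappa,\ell)$ over $\Gamma$.

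Given $\alpha$, define $\gamma_\alpha:\I\to\Gamma$, or equivalently $\gamma_\alpha\in\Gamma(\iobj)$, by
\[
\gamma_\alpha\,i\,y\defeq
\begin{cases}
[i]&\text{if $\alpha\,y=1$}\\
*&\text{if $\alpha\,y=0$.}
\end{cases}
\]
Then $\gamma_\alpha\cdot0=o=\gamma_\alpha\cdot1$. We claim that
\begin{equation}
\label{eq:test}
\text{$\alpha$ is constantly $0$}\iff0\notin\kappa(\gamma_\alpha)\;\wedge\;1\notin\kappa(\gamma_\alpha).
\end{equation}
This proves the theorem, because the right-hand side is decidable.

If $\alpha$ is constantly $0$, then $\gamma_\alpha=o\cdot{!}$ and Lemma~\ref{lem:const} applies. Conversely, suppose that neither end-point is an exception. By the Yoneda lemma, $\ell(\gamma_\alpha)$ is a closed term $q:(i:\I)(y:Y)\to D(\gamma_\alpha\,i\,y)$, and (S2) gives $q\,0=\ell(o)=q\,1$. Suppose $y\in Y(c)$ has $\alpha\,y=1$. The projection $\pi_2\in\I(c\times\iobj)$ is neither $0$ nor $1$, since it has both as restrictions. Let
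\[
b\defeq q\,\pi_2\,(y\cdot\pi_1)\in D(c\times\iobj,\pi_2).
\]
Restricting along $\langle\id,0\rangle$ and $\langle\id,1\rangle$ gives $q\,0\,y=b$ and $q\,1\,y=b+1$, a contradiction. So $\alpha\,y=0$ for every $y$.
\qed

It follows that one cannot repair the failure of choice by passing to a cover.

\begin{cor}[\textbf{Projective covers}]
\label{cor:pres}
Suppose that in a presheaf model there merely exist a type $Y$ satisfying $\ACp(Y)$ and a surjection $Y\to\Delta X$. Then $X$ is compact. Hence the presentation axiom, that every h-set is covered by a projective h-set, can hold in a presheaf model only if \textup{WLEM} holds in the meta-theory.
\end{cor}
\proof
Taking witnesses at the terminal object gives a closed $Y$ satisfying $\ACp(Y)$ and a closed surjection $e:Y\to\Delta X$. Taking witnesses again shows that $e:Y(1)\to X$ is onto. So $\alpha:X\to\{0,1\}$ vanishes if and only if $\Delta\alpha\circ e$ does, which is decidable by Theorem~\ref{thm:pair}.
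\qed

For binary choice we use more structure on the interval. A \emph{reversal} is a morphism $\rho:\iobj\to\iobj$ with $\rho\rho=\id$, $\rho\,0=1$ and $\rho r\neq r$ for all $c\in\C$ and $r\in\I(c)$.

\begin{thm}[\textbf{Binary choice implies compactness}]
\label{thm:bin}
In a presheaf model with a reversal, $\ACb(\Delta X)$ implies that $X$ is compact.
\end{thm}
\proof
Let $M(c)$ be the set of unordered pairs $\{r,\rho r\}$ with $r\in\I(c)$. This is a presheaf with base point $*\defeq\{0,1\}$. It has a covering $E$ whose fibre over a pair is that pair. The element $m\defeq\{\id,\rho\}\in M(\iobj)$ satisfies $m\neq*$, $m\cdot0=*$ and $m\cdot\rho=m$. We first show that
\begin{equation}
\label{eq:nofix}
\text{no $t\in\tr{E}(\iobj,m)$ satisfies $t\cdot\rho=t$.}
\end{equation}
Indeed $\rho\notin\kappa(t)$ because $\rho$ is invertible. So by~\eqref{eq:gen} such a $t$ would have $\ell(t)\cdot\rho=\ell(t)$, whereas $\rho$ interchanges the two elements of $m$.

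Let $W$ consist of two copies of $M$, numbered $0$ and $1$, with their base points identified. Let $p_j:W\to M$ be the identity on copy $j$ and constantly $*$ on the other copy, and put $P_j\defeq\tr{E}\circ p_j$. Wherever $p_j\,w=*$, the h-proposition $P_j$ has the element $\eta(0)$. So $P_0+P_1$ has the following stratified section over $W$. The witness at $w$ is $\eta(0)$, taken in the summand $P_1$ if $w\neq*$ lies in copy $0$, and in the summand $P_0$ otherwise. There are no exceptions at $*$. At any other $w=\{r,\rho r\}$ the exceptions are $(r=0)\cup(r=1)$, that is, the $f$ with $w\cdot f=*$. Conditions (S1)--(S3) are checked as in Example~\ref{exa:circle}.

Put $\Gamma\defeq\Delta X\to W$, with base point $o$. By $\ACb(\Delta X)$ there is a stratified section $(\kappa,\ell)$ of $(x:\Delta X)\to P_0(\gamma\,x)+P_1(\gamma\,x)$ over $\Gamma$. Let $j_x\in\{0,1\}$ be the summand containing $\ell(o)_x$. Given $\alpha:X\to\{0,1\}$, let $\gamma\in\Gamma(\iobj)$ have as its $x$th component the element $m$ of copy $j_x$ if $\alpha\,x=1$, and $*$ otherwise. Then $\gamma\cdot0=o$ and $\gamma\cdot\rho=\gamma$.

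We claim that $\alpha$ vanishes if and only if $0\notin\kappa(\gamma)$, which is decidable. One direction is Lemma~\ref{lem:const}. For the other, suppose $0\notin\kappa(\gamma)$. Then $\ell(\gamma)\cdot0=\ell(o)$, so $\ell(\gamma)_x$ lies in the summand $j_x$. Also $\ell(\gamma)\cdot\rho=\ell(\gamma)$, because $\rho\notin\kappa(\gamma)$. If $\alpha\,x=1$, then $\ell(\gamma)_x$ is an element of $\tr{E}(\iobj,m)$ fixed by $\rho$, contradicting~\eqref{eq:nofix}.
\qed

\section{Satisfying the Hypotheses}
\label{sec:sat}

\subsection{The CCHM model}

Here the objects of $\C$ are finite sets $J$ of directions, and a morphism $K\to J$ is a function from $J$ to the free De~Morgan algebra on $K$. The set $\Cof(J)$ is the face lattice, a finite set with decidable equality; see~\cite[Section~8.2]{OP}. So (F1) holds. Each of its sieves is a finite union of faces, each face being defined by equations of the form $x=0$ or $x=1$ with $x\in J$. If the sieve is proper, then each of these faces involves at least one equation. So each member of the sieve sends some $x\in J$ to a constant and factors through $J-\{x\}$. Thus (F2) holds, with $\dim J$ the cardinality of $J$. The De~Morgan involution is a reversal, since $r$ and $1-r$ take different values when all directions are set to $0$. We therefore obtain the main result.

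\begin{thm}[\textbf{Choice in the CCHM model}]
\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] For any set $X$, each of $\AC(\Delta X)$, $\ACp(\Delta X)$ and $\ACb(\Delta X)$ holds in the CCHM model if and only if $X$ is compact.
\item[(ii)] Each of $\DC$, $\AC(\Nat)$, $\ACp(\Nat)$ and $\ACb(\Nat)$ holds in the CCHM model if and only if \textup{WLPO} holds in the meta-theory. The same is true of \emph{weak countable choice}~\cite{BRS}, which is $\AC(\Nat)$ for families of h-sets such that, whenever $m\neq n$, either $A\,m$ or $A\,n$ is contractible.
\item[(iii)] The principle $\AC(\Delta X)$ holds for all sets $X$ if and only if \textup{WLEM} holds in the meta-theory.
\end{itemize}
\end{thm}
\proof
Everything follows from Theorems~\ref{thm:ac}, \ref{thm:dc}, \ref{thm:pair} and~\ref{thm:bin}, except that weak countable choice implies WLPO. Given $\alpha:\N\to\{0,1\}$, let
\[
X\defeq\{n\mid\alpha\,n=1\wedge\forall m<n.\;\alpha\,m=0\}.
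\]
This is a decidable subset of $\N$ with at most one element. A family of pairs over $\Delta X$ extends to $\Nat$ by using the unit type elsewhere, and weak countable choice applies to the extension. So $\ACp(\Delta X)$ holds and $X$ is compact. Applying compactness to the constant function $1$ decides whether $X$ is empty, that is, whether $\alpha$ vanishes.
\qed

Every object of this $\C$ has a point, so a closed type with no closed term is empty. Hence if $X$ is not compact, the model satisfies the negations of the sentences in~(i).

\begin{exa}[\textbf{A constructive instance}]
The set $\N_\infty$ of decreasing binary sequences is compact, with no assumption on the meta-theory~\cite{Esc13}. So the CCHM model satisfies choice for the type of decreasing binary sequences. This instance is not provable in univalent type theory, because it contradicts Church's thesis, which is consistent with that theory~\cite{SU}. To see the contradiction, choose a code for each sequence. This gives an injection $\N_\infty\to\N$. Comparing codes then decides whether a sequence is constantly $1$, which is WLPO, and Church's thesis refutes WLPO.
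\end{exa}

\begin{exa}[\textbf{Brouwerian and recursive meta-theories}]
If every function $2^\N\to\{0,1\}$ is uniformly continuous, then $2^\N$ is compact and $\N$ is not. In that case the CCHM model satisfies choice for Cantor space and refutes countable choice. In assemblies over Kleene's first algebra WLPO is false. So by Theorem~\ref{thm:pair} and Corollary~\ref{cor:pres}, no presheaf model built there satisfies countable choice or gives $\Nat$ a projective cover.
\end{exa}

Over a classical meta-theory we can describe the whole first-order logic of constant types. Let $\chi$ be a sentence of many-sorted first-order logic, interpreted in some structure of sets. It denotes an h-proposition in the model, using constant presheaves for the sorts and truncation for $\vee$ and $\exists$. It also has a set $|\chi|$ of proofs in the sense of propositions as types.

\begin{cor}[\textbf{Propositions as types}]
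Assuming \textup{WLEM}, $\chi$ holds in a finitary model if and only if $|\chi|$ is inhabited.
\end{cor}
\proof
By induction on formulas we construct, for each assignment of the free variables, maps in both directions between the denotation of $\chi$ and $\tr{\Delta|\chi|}$. For atomic formulas, $\top$, $\bot$, $\wedge$, $\vee$ and $\exists$ this uses only the universal property of truncation. For $\forall$ use Theorem~\ref{thm:ac} and~\eqref{eq:pi}. For implication, $\tr{\Delta X}\to\tr{\Delta Y}$ is logically equivalent to $\Delta X\to\tr{\Delta Y}$, and hence by Theorem~\ref{thm:ac} to $\tr{\Delta(X\to Y)}$. Finally, $\tr{\Delta X}$ has a closed term exactly when $X$ is inhabited.
\qed

\subsection{Other cubical models}

The argument for (F1) and (F2) applies equally to distributive lattices in place of De~Morgan algebras, with the face lattice as $\Cof$. Boolean cubical sets can be presented as presheaves on inhabited finite sets, with $\iobj=\{0,1\}$. Taking $\Cof=\Dec$, a sieve is determined by the images of its members, and the members of a proper sieve are not surjective. So this model is finitary. It has a reversal, and therefore Theorem~\ref{thm:main} holds for it as stated.

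\begin{rem}[\textbf{Cartesian cubes}]
The cartesian model~\cite{ABCFHL} and the equivariant cartesian model~\cite{ACCRS}, taken with decidable cofibrations, have no connections. Their fibrations compose over $p:\I^k\to\Gamma$ from any $r:\I^k$ to any $s:\I^k$, trivially when $r=s$. In the first model $k=1$. In the second, $k$ is arbitrary and composition is invariant under permuting the coordinates.

We used the form of the composition operation in three places. Lemma~\ref{lem:ext} is unchanged. In Lemma~\ref{lem:cov}, replace $e$ and $\overline{e}$ by $r$ and $s$. In Theorem~\ref{thm:trunc}, apply $\ext$ to the cofibrant proposition $\varphi\vee r=s$, the partial element equal to $u$ at $s$ on $\varphi$ and to $t$ on $r=s$, and the transport of $t$ from $r$ to $s$. These three arguments are invariant under permutations if transport in $A$ is.

Each morphism of cartesian cubes is a split epimorphism followed by a monomorphism. A cube has finitely many subobjects, and the proper ones have smaller dimension. So both models are finitary, and Theorem~\ref{thm:main} holds for them with the assertions about $\ACb$ omitted.
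\end{rem}

\subsection{The topological interval}
\label{sec:top}

In this subsection we work in ZFC, so that every set is compact. Let $\C$ be the category of the spaces $[0,1]^n$ and continuous maps, let $\iobj=[0,1]$ with minimum and maximum as connections, and let $\Cof=\Omega$. This is a presheaf model by~\cite[Corollary~8.5]{OP}.

\begin{thm}[\textbf{A classical failure of countable choice}]
\label{thm:top}
The principle $\ACp(\Nat)$ does not hold in this model.
\end{thm}
\proof
Define $u_0,u_1:\iobj\to\iobj$ by $u_0(x)\defeq x/3$ and $u_1(x)\defeq(x+2)/3$. For a binary word $w=w_0\ldots w_{n-1}$ put $u_w\defeq u_{w_0}\cdots u_{w_{n-1}}$. Since $u_0$ and $u_1$ are injective with disjoint images, each $r\in\I(c)$ has at most one factorisation $r=u_wr'$ with $w$ of a given length. If there is one of length $k+1$, we say that $r$ \emph{has a $k$th letter} and put $\lambda_k(r)\defeq w_k\in\Zt$. Otherwise we put $\lambda_k(r)\defeq0$.

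Write $r\approx s$ if $r=u_wr'$ and $s=u_vr'$ for some $r'$ and some words $w,v$ of the same length $n$. This relation is reflexive, symmetric and stable under restriction. It is transitive because, of two factorisations of $s$, the longer refines the shorter. Let $\Gamma\defeq\I/{\approx}$. Equivalent elements have a $k$th letter for the same values of $k$. Moreover $\lambda_k(r)+\lambda_k(s)$ is $w_k+v_k$ if $k<n$, and is $0$ otherwise. Hence
\begin{equation}
\label{eq:cocycle}
r\approx s\;\Longrightarrow\;\lambda_k(rf)+\lambda_k(sf)=\lambda_k(r)+\lambda_k(s).
\end{equation}

For an equivalence class $\gamma\in\Gamma(c)$, let $D_k(c,\gamma)$ be the set of the two functions $d:\gamma\to\Zt$ for which $d+\lambda_k$ is constant. By~\eqref{eq:cocycle} there is a unique element $d\cdot f$ over $\gamma\cdot f$ with
\[
(d\cdot f)(rf)=d(r)\qquad\text{for all $r\in\gamma$.}
\]
This makes $D_k$ a covering whose restriction maps commute with adding $1$.

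Each $D_k$ has a stratified section whose witness at $\gamma$ is the restriction of $\lambda_k$ to $\gamma$. If $\gamma$ has a $k$th letter there are no exceptions. Otherwise the exceptions are the $f$ for which $\gamma\cdot f$ has a $k$th letter. Conditions (S1) and (S3) are immediate, and (S2) holds because $\lambda_k(rf)=\lambda_k(r)$ when $r\in\gamma$ and $f$ is not an exception. As in Theorem~\ref{thm:pair}, it follows that $\tr{\kw{2}\simeq D_k}$ has a section.

If $\ACp(\Nat)$ held, then $\prod_kD_k$ would have a stratified section $(\kappa,\ell)$. Let $\gamma_n\in\Gamma(\iobj)$ be the class of $u_0^n$, so that $\gamma_n\cdot u_0=\gamma_{n+1}=\gamma_n\cdot u_1$. Suppose that neither $u_0$ nor $u_1$ is in $\kappa(\gamma_n)$, and let $d$ be the $n$th component of $\ell(\gamma_n)$. By (S2), $d\cdot u_0=d\cdot u_1$. This function takes the value $d(u_0^n)$ at both $u_0^nu_0$ and $u_0^nu_1$. That is impossible, since $\lambda_n$ takes different values there. So for every $n$, the element $\gamma_{n+1}$ is an exceptional restriction of $\gamma_n$. This infinite sequence contradicts (S3).
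\qed

\section{Related Work}
\label{sec:rel}

The closest earlier work is that of Swan~\cite{SwanTalk}. He announced that if all functions $\N^\N\to\N$ in the meta-theory are continuous, then several choice, covering and collection principles are false in cubical sets. They include binary countable choice, weak countable choice and the existence of a set covering a countable product of circles. Thus the failure of countable choice in a Brouwerian meta-theory is due to him, and a power of the circle already serves as a counterexample there. Section~\ref{sec:nec} replaces the continuity hypothesis by an exact condition and treats arbitrary index sets; we have not treated his collection principles. To our knowledge the positive results of Section~\ref{sec:suff}, the equivalences of Theorem~\ref{thm:main} and the classical counterexample of Theorem~\ref{thm:top} are new.

Coquand, Mannaa and Ruch~\cite{CMR} and Coquand, Ruch and Sattler~\cite{CRS} showed that countable choice is unprovable in univalent type theory, using stack and sheaf models built for the purpose. Rijke and Spitters~\cite[Section~3.4]{RS}, discussing an earlier cubical model, expected its sets to have projective covers as setoids do; Corollary~\ref{cor:pres} shows that this does not carry over constructively to the models considered here. Swan and Uemura~\cite{SU} refuted Church's thesis in cubical assemblies by a different route, using codiscrete presheaves.

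Cherubini, Coquand and Hutzler~\cite[Section~8.3]{CCH} construct the truncation by freely adding the operation $\ext$ of Lemma~\ref{lem:ext}. A stratified section can be thought of as recording one branch of such a free term: the element at its leaf, and the union of the cofibrations along the way. In dimension zero this is like the extraction of witnesses in Huber's canonicity theorem~\cite{Huber}.

Coquand, H\"ofer and Sattler~\cite{CHS} study inner models of cubical models, in which types carry further structure, and show how dependent choice passes to presheaf models built over them. They also report a forthcoming inner model of Sattler that presents spaces constructively. Theorem~\ref{thm:pair} shows that some departure from presheaf models in the sense of Section~\ref{sec:pre} is unavoidable if countable choice is to hold constructively.

Two questions remain open here. First, Orton and Pitts~\cite[Corollary~8.5]{OP} also consider De~Morgan cubes with $\Cof=\Dec$ in place of the face lattice. Compactness is necessary for choice in that model, but Section~\ref{sec:suff} does not establish that it is sufficient, and Theorem~\ref{thm:top} shows that any proof must use more than the axioms. Secondly, our positive results give no projective cover of a general h-set, and we do not know whether the CCHM model satisfies the presentation axiom over a classical meta-theory.

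\end{document}
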